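\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Remint}{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IC}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}

\title[Kirchberg algebras as amalgamated free products]
{Every unital Kirchberg algebra is a full amalgamated free product of simple AF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
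\begin{abstract}
We show that every unital Kirchberg algebra is the full amalgamated free product
of two unital simple AF-algebras over a unital simple stably finite subalgebra.
This answers a question of Suzuki, without assuming the universal coefficient theorem.
We also determine exactly when the subalgebra can be chosen to be AF.
The construction combines Cuntz--Krieger relations with point evaluations.
\end{abstract}
\maketitle

\section{Introduction}
Full amalgamated free products of \Cs-algebras are usually neither simple nor nuclear.
A classical exception comes from the Cuntz algebras:
$\IM_2(\cO_n)$ is a full amalgamated free product of $\IM_2$ and $\IM_{n+1}$ over $\IC^2$
(cf.~\cite{AG} for the relation with graph algebras).
Here the center of the subalgebra allows the traces of the two matrix algebras to disagree on it,
and this is what makes the free product infinite.
Very recently, Suzuki found that the same phenomenon can occur when all three algebras are \emph{simple}.
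He showed that there are unital inclusions $D\subset A_0, A_1$ of unital simple stably finite \Cs-algebras
for which $A_0\ast_D A_1$ is a \emph{Kirchberg algebra},
that is, a simple separable nuclear purely infinite \Cs-algebra (\cite{Suz}, Corollary 1.4).
His example comes from an amenable action of the free group on a unital simple AF-algebra.
The action is produced by a Baire category argument,
which does not identify the resulting Kirchberg algebra.
At the end of the introduction of \cite{Suz},
he posed the problem of determining which unital Kirchberg algebras have such a decomposition.

The purpose of this article is to show that all of them do.
The two factors can even be taken to be AF,
whether or not the Kirchberg algebra satisfies the universal coefficient theorem (UCT).

\begin{Thmint}\label{Thmint:Main}
Let $B$ be a unital Kirchberg algebra.
Then there are unital inclusions $D\subset A_0, A_1$ of unital simple separable nuclear stably finite \Cs-algebras with
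\[B\cong A_0\ast_D A_1.\]
Moreover one can arrange that $A_0$ and $A_1$ are AF-algebras, each with a unique tracial state,
and that $D$ is tracially AF with exactly two extremal tracial states.
\end{Thmint}

Recall that a unital simple \Cs-algebra $A$ is \emph{tracially AF} \cite{Linbook} if the following holds.
For any finite set $S\subset A$, any $\epsilon>0$ and any nonzero $a\in A_+$,
there is a finite-dimensional subalgebra $C\subset A$ with unit $P$
such that $1-P\precsim a$, and $\|[P,x]\|<\epsilon$, $\mathrm{dist}(PxP, C)<\epsilon$ for all $x\in S$.

We obtain the three algebras as simultaneous inductive limits.
As in \cite{Da03}, we use the quasidiagonality of suspensions to replace $B$ by a residually finite-dimensional algebra.
A Mayer--Vietoris decomposition over the interval then moves its KK-class into the subalgebra.
Simplicity is achieved by adding finite-dimensional representations to the connecting maps,
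a technique of Goodearl \cite{Go} and Dadarlat \cite{Da00}.
The difficulty is that such representations of $A_0$ and $A_1$ cannot agree on $D$ when the free product is traceless.
We compensate for the disagreement by attaching suitable Cuntz--Krieger relations.
The attachment is a special case of Pimsner's construction \cite{Pi},
and it keeps the free product nuclear and its KK-class under control.

The same construction tells us when all three algebras can be AF.

\begin{Thmint}\label{Thmint:AF}
For a unital Kirchberg algebra $B$, the following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item $B\cong A_0\ast_D A_1$ for some unital inclusions $D\subset A_0, A_1$ of AF-algebras.
\item $B\cong A_0\ast_D A_1$ for some unital inclusions $D\subset A_0, A_1$ of simple AF-algebras.
\item $B$ satisfies the UCT and $\K_1(B)$ is torsion-free.
\end{enumerate}
\end{Thmint}

\begin{Remint}
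(1): The numbers of traces in Theorem \ref{Thmint:Main} are the smallest possible.
Indeed, tracial states on $A_0$ and $A_1$ which agree on $D$ extend to a tracial state on $A_0\ast_D A_1$,
through the amalgamated free product of the associated finite von Neumann algebras.
Hence $D$ cannot have a unique tracial state.

\vspace{5pt}
\noindent
(2): In the example of \cite{Suz}, the factors are crossed products of $D$ by $\IZ$.
Our proof involves no group action, and our factors are not claimed to be of this form.
\end{Remint}

We refer to \cite{BO} for nuclearity and quasidiagonality, to \cite{Bl} for KK-theory,
and to \cite{Rae} for graph algebras.

\subsection*{Notations}
The symbol $\precsim$ stands for Cuntz subequivalence.
We write $a^{\oplus n}$ for the diagonal matrix with $n$ entries $a$,
and we regard a \Cs-algebra $A$ as the upper left corner of $\IM_k(A)$.

A \emph{diagram} is a triple $\cD=(D;A_0,A_1)$ of unital separable \Cs-algebras
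together with unital inclusions $D\subset A_0, A_1$.
We write $D(\cD)$ and $A_j(\cD)$ for its entries, $1_\cD$ for their common unit, and
\[F(\cD):=A_0\ast_D A_1\]
for the full amalgamated free product.
The canonical maps $A_j\rightarrow F(\cD)$ are injective \cite{Bl78}.

A \emph{morphism} $f\colon \cD\rightarrow \cE$ is a pair of $\ast$-homomorphisms $A_j(\cD)\rightarrow A_j(\cE)$,
not necessarily unital, which agree on $D(\cD)$ and map it into $D(\cE)$.
It induces a $\ast$-homomorphism $F(f)\colon F(\cD)\rightarrow F(\cE)$, which we also denote by $f$ when applied to elements.
The diagrams $\IM_k(\cD)$ and $p\cD p$, for a nonzero projection $p\in D(\cD)$, are defined entrywise.

\section{Proofs}
By the universal property, $F$ commutes with matrix amplifications and with unital inductive limits.
We also have
\begin{equation}\label{eq:corner}
F(p\cD p)=pF(\cD)p\quad\text{for every full projection $p$ of }D(\cD).
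\end{equation}
To see this, take $x_1=p, x_2,\ldots,x_l\in D(\cD)p$ with $\sum_i x_ix_i^\ast=1$.
Inserting this sum between the letters of a word shows that $F(p\cD p)\rightarrow pF(\cD)p$ is surjective.
It is injective because the morphism $\cD\rightarrow \IM_l(p\cD p)$, $a\mapsto [x_i^\ast a x_k]_{i,k}$,
restricts to the corner embedding on $p\cD p$.

Let $\cD=(D;A_0,A_1)$ be a diagram.
A pair $(\rho_0,\rho_1)$ of nonzero unital finite-dimensional representations of $A_0$ and $A_1$
is said to be \emph{matched} if $\rho_0|_D$ and $\rho_1|_D$ have the same irreducible constituents,
possibly with different multiplicities.
Finite direct sums of matched pairs are matched.
We say that $\cD$ is \emph{good} if it satisfies the following conditions.
\begin{enumerate}[(G1)]
\item $D$, $A_0$, $A_1$ and $F(\cD)$ are nuclear.
\item Every nonzero closed ideal of $F(\cD)$ intersects $D$ nontrivially.
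\item For $j=0,1$, the representations $\rho_j$ occurring in matched pairs separate the points of $A_j$.
\end{enumerate}
Goodness passes to matrix amplifications.
By (G2), an injective morphism from a good diagram induces an injective map on $F$.

\begin{Lem}\label{Lem:interval}
Let $E$ be a unital separable nuclear residually finite-dimensional \Cs-algebra,
and let $V\subset E$ be a finite-dimensional unital subalgebra. Put
\[A_j:=\{f\in C([0,1],E): f(j)\in V\}\quad (j=0,1),\qquad D:=A_0\cap A_1.\]
Then the diagram $\cB(E,V):=(D;A_0,A_1)$ is good, $F(\cB(E,V))=C([0,1],E)$,
and each $A_j$ is homotopy equivalent to $V$.
\end{Lem}
\begin{proof}
The subalgebra $C[0,1]\subset D$ is central in $A_0$ and $A_1$, hence in $A_0\ast_DA_1$.
The fiber of $A_0\ast_DA_1$ at $t$ is the amalgamated free product of the fibers.
It is $V\ast_VE$, $E\ast_EE$ or $E\ast_VV$, and so equals $E$ in each case.
Since every irreducible representation factors through a fiber,
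the canonical map $A_0\ast_DA_1\rightarrow C([0,1],E)$ is injective.
It is surjective because $A_0+A_1=C([0,1],E)$.

Condition (G1) is now clear, and (G2) follows by multiplying by the function $t(1-t)$.
For (G3), take both $\rho_0$ and $\rho_1$ to be the evaluation at some $t\in(0,1)$
followed by a finite-dimensional representation of $E$.
Finally, the evaluation at $j$ is a homotopy equivalence $A_j\rightarrow V$.
\end{proof}

We next describe the attachment.
Put $I_0:=\{1,2\}$, $I_1:=\{3,4\}$ and $I:=I_0\cup I_1$.
We use the following $I\times I$ matrices, where $m\geq 3$:
\[
N_\ast:=\begin{pmatrix}0&0&2&1\\0&0&1&2\\1&0&0&0\\0&1&0&0\end{pmatrix},\qquad
N_m:=\begin{pmatrix}0&0&m&0\\0&0&0&m\\m-1&m-2&0&0\\1&1&0&0\end{pmatrix}.
\]
Let $N$ be one of them, and let $\cO_N$ be the \Cs-algebra of the graph with vertex set $I$ and adjacency matrix $N$.
The graph is strongly connected and is not a cycle.
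Hence $\cO_N$ is unital, simple and nuclear, and it satisfies the UCT.
The group $\K_0(\cO_N)$ is generated by the vertex projections $q_v$,
subject to the relations $[q_v]=\sum_w N(v,w)[q_w]$,
and $\K_1(\cO_N)\cong\ker(1-N^{\mathrm t})$.
We have
\[\det(1-N_m)=1-m^2+m^2=1,\]
so $\cO_{N_m}$ is KK-equivalent to $0$.
For $N_\ast$, the relations reduce to $[q_3]=[q_1]$ and $[q_4]=[q_2]=-[q_1]$.
Thus $\K_0(\cO_{N_\ast})=\IZ[q_1]\cong\IZ$ and $\K_1(\cO_{N_\ast})\cong\IZ$.

Let $\cD=(D;A_0,A_1)$ be a diagram, and let $r=(r_v)_{v\in I}$ be projections in $D$, not all zero.
We define a diagram $\cD[N,r]=(D';A_0',A_1')$ as follows.
Put $D':=D\oplus\IC^I$, and let $q_v$, $v\in I$, be the minimal projections of $\IC^I$.
Put $R_j:=A_j\oplus\IC^{I_{1-j}}$, and consider the projections
\[P_v:=r_v\oplus\bigoplus_{w\in I_{1-j}}q_w^{\oplus N(v,w)}\qquad (v\in I_j)\]
in matrix algebras over $R_j$.
Let $A_j'$ be the corner of a matrix algebra over $R_j$ cut out by $1_{R_j}\oplus\bigoplus_{v\in I_j}P_v$.
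We embed $D'$ in $A_j'$ by the inclusion $D\oplus\IC^{I_{1-j}}\subset R_j$ and by $q_v\mapsto P_v$ for $v\in I_j$.
Note that $A'_j$ is Morita equivalent to $A_j\oplus\IC^2$.
Let $\iota\colon\cD\rightarrow\cD[N,r]$ be the obvious inclusion.

The algebra $A_j'$ is universally generated by $A_j\oplus\IC^I$
and partial isometries $s_v$, $s_{v,w,i}$ (where $v\in I_j$, $w\in I_{1-j}$, $1\leq i\leq N(v,w)$) subject to
\begin{equation}\label{eq:CK}
s_v^\ast s_v=r_v,\qquad s_{v,w,i}^\ast s_{v,w,i}=q_w,\qquad
q_v=s_vs_v^\ast+\sum_{w,i}s_{v,w,i}s_{v,w,i}^\ast.
\end{equation}
Consequently $F(\cD[N,r])$ is universally generated by $F(\cD)\oplus\IC^I$
and such partial isometries for all $v\in I$.
We only need two cases, for which we write
\[\cD[N_m]:=\cD[N_m,(1_\cD,1_\cD,1_\cD,1_\cD)],\qquad \cD[N_\ast,g]:=\cD[N_\ast,(g,0,0,0)].\]

\begin{Lem}\label{Lem:attach}
Let $\cD$ be a good diagram and $\cD':=\cD[N,r]$. Write $F:=F(\cD)$ and $F':=F(\cD')$.
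\begin{enumerate}[\upshape(i)]
\item The diagram $\cD'$ is good.
The map $\iota$ identifies $F$ with a full corner of an ideal $J\subset F'$ with $F'/J\cong\cO_N$.
\item If $N=N_m$, then $F(\iota)$ is a KK-equivalence.
If in addition $[r_v]=0$ in $\K_0(F)$ for all $v$, then $[q_v]=0$ in $\K_0(F')$ for all $v$.
\item Let $\cD'=\cD[N_\ast,g]$, and suppose that $\K_0(F)=H\oplus\IZ[g]$ with $[g]$ of infinite order.
Then $\iota_\ast$ is bijective on $\K_1$ and injective on $H$, and
\[\K_0(F')=\iota_\ast(H)\oplus\IZ[q_1],\qquad \iota_\ast[g]=0=\sum_{v\in I}[q_v],\]
with $[q_1]$ of infinite order.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Represent $F\oplus\IC^I$ faithfully and with infinite multiplicity on a separable Hilbert space.
Then the relations \eqref{eq:CK} can be solved there. Hence $F\oplus\IC^I$ embeds in $F'$.

We regard the $s_{v,w,i}$ as the edges of the graph of $N$.
Let $(t_\alpha)_\alpha$ be the family consisting of $1_\cD$ and of the products $s_{e_1}\cdots s_{e_k}s_v$,
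where $r_v\neq0$ and $e_1\cdots e_k$ is a (possibly empty) path ending at $v$.
By \eqref{eq:CK}, we have $t_\alpha^\ast t_\beta=0$ for $\alpha\neq\beta$,
and each $t_\alpha^\ast t_\alpha$ is a nonzero projection of $F$.
Multiplying $t_\alpha$ on the left by a generator of $F'$ or its adjoint gives an element of some $t_\beta F$.
Therefore
\[J:=\overline{\mathrm{span}}\{t_\alpha x t_\beta^\ast: x\in F\}\]
is the ideal generated by $F$.
Since $1_\cD t_\alpha=0$ unless $t_\alpha=1_\cD$, we have $1_\cD J1_\cD=F$.
The quotient $F'/J$ is universal for the relations \eqref{eq:CK} with $F=0$, so it is $\cO_N$.
In particular $F'$ is nuclear, and (G1) follows.

The family $(t_\alpha)_\alpha$ is infinite, and $\|xt_\alpha\|\rightarrow0$ as $\alpha\rightarrow\infty$ for every $x\in J$.
So $J$ is non-unital.
A nonzero ideal orthogonal to $J$ would map onto the simple algebra $\cO_N$,
and $J$ would then be a direct summand of the unital algebra $F'$. This is impossible.
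Thus every nonzero ideal of $F'$ intersects $J$, hence $F$, hence $D$. This proves (G2).

Let $(\rho_0,\rho_1)$ be a matched pair for $\cD$.
The direct sum of $\rho_j$ and the two characters of $\IC^{I_{1-j}}$ is a representation of $R_j$,
and it induces a representation of $A_j'$.
The irreducible constituents of its restriction to $D'$ are those of $\rho_j|_D$ and the four characters of $\IC^I$.
These matched pairs give (G3).

(ii): The extension in (i) is semisplit by nuclearity, and its quotient is KK-equivalent to $0$.
This gives the first claim.
The second follows from the relations $[q_v]=[r_v]+\sum_wN(v,w)[q_w]$ and the invertibility of $1-N_m$ over $\IZ$.

(iii): In $\K_0(F')$ we have $[q_3]=[q_1]$, $[q_4]=[q_2]$ and
\[[q_1]=\iota_\ast[g]+2[q_1]+[q_2],\qquad [q_2]=[q_1]+2[q_2].\]
Hence $[q_1]+[q_2]=0$ and $\iota_\ast[g]=0$.
The vertex projections of $\cO_{N_\ast}$ lift to $F'$, so the six-term sequence reads
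\[0\rightarrow\K_1(F)\rightarrow\K_1(F')\rightarrow\IZ\xrightarrow{\partial}\K_0(F)\rightarrow\K_0(F')\rightarrow\IZ[q_1]\rightarrow0.\]
Thus $[g]=n\partial(1)$ for some $n\in\IZ$.
Projecting onto the summand $\IZ[g]$ gives $n=\pm1$.
So $\partial$ is injective with image $\IZ[g]$, and the claims follow.
\end{proof}

The attachment is functorial.
An injective morphism $f\colon\cD\rightarrow\cE$ extends to an injective morphism
$f'\colon\cD[N,r]\rightarrow\cE[N,f(r)]$ which fixes the $q_v$.
For good diagrams, $F(f')$ gives a morphism between the extensions of Lemma \ref{Lem:attach} (i),
and it is the identity on $\cO_N$.
By the five lemma, $F(f')$ is a KK-equivalence whenever $F(f)$ is.

The next lemma provides the point evaluations.

\begin{Lem}\label{Lem:mix}
Let $\cD=(D;A_0,A_1)$ be a good diagram with $[1_\cD]=0$ in $\K_0(F(\cD))$,
and let $(\rho_0,\rho_1)$ be a matched pair.
Then there are $m\geq3$, $k\in\IN$ and a morphism $\varphi\colon\cD\rightarrow\IM_k(\cD')$,
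where $\cD':=\cD[N_m]$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The KK-class of $F(\varphi)$ is zero.
\item The morphism $\varphi$ factors through a morphism $\psi$ into a diagram $\cE$ of finite-dimensional algebras.
For every tracial functional $\tau$ on $A_j(\cE)$, the functional $\tau\circ\psi$ is a multiple of $\mathrm{Tr}\circ\rho_j$.
For every tracial functional $\tau$ on $D(\cE)$,
it is a linear combination of $\mathrm{Tr}\circ\rho_0|_D$ and $\mathrm{Tr}\circ\rho_1|_D$.
\item If $x\in A_j$ and $\rho_j(x)\neq0$, then $\varphi(x)$ is full in $\IM_k(A_j(\cD'))$.
If $x\in D$ and $\rho_0(x)\neq0$, then $\varphi(x)$ is full in $\IM_k(D(\cD'))$;
if $x$ is moreover a projection, then $1_{\cD'}\precsim\varphi(x)$ in that algebra.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\bar\rho_j$ be the class of $\rho_j|_D$ in the Grothendieck group of finite-dimensional representations of $D$.
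As the pair is matched, we can choose $m\geq3$ with $\bar\rho_{1-j}\leq(m-2)\bar\rho_j$ for $j=0,1$.
Put $N:=N_m$ and $c_w:=\sum_vN(v,w)$. Note that $c_w\geq m-1$. Define
\[\sigma_0:=2\bar\rho_0+2\bar\rho_1,\qquad \sigma_w:=c_w\bar\rho_j-\bar\rho_{1-j}\quad(w\in I_j,\ j=0,1).\]
Each of these five classes is represented by a representation of $D$ with the same kernel as $\rho_0|_D$.
For $j=0,1$ and $w\in I_{1-j}$, the terms involving $\bar\rho_{1-j}$ cancel in the following sums:
\begin{equation}\label{eq:cancel}
\begin{split}
\sigma_0+\sum_{v\in I_j}\sigma_v&=\Bigl(2+\sum_{v\in I_j}c_v\Bigr)\bar\rho_j,\\
\sigma_w+\sum_{v\in I_j}N(v,w)\sigma_v&=\Bigl(\sum_{v\in I_j}N(v,w)c_v-1\Bigr)\bar\rho_j.
\end{split}
\end{equation}

Put $\cT:=(\IC;\IC,\IC)[N_m]$. Then $D(\cT)=\IC\oplus\IC^I$.
For large $k$, the representations $\sigma_0,\ldots,\sigma_4$
define a (non-unital) $\ast$-homomorphism $\psi\colon D\rightarrow\IM_k(D(\cT))$.
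The algebra $A_j(\cT)$ is a direct sum of three matrix algebras.
The compositions of $\psi$ with the projections onto the corresponding summands of $\IM_k(A_j(\cT))$
have the classes on the left-hand sides of \eqref{eq:cancel}.
Each of them therefore extends, on its support, to a nonzero multiple of $\rho_j$.
In this way $\psi$ extends to a morphism $\psi\colon\cD\rightarrow\cE:=\IM_k(\cT)$.

The unital inclusion $\IC\subset D$ induces a unital morphism $h\colon\cT\rightarrow\cD'$.
Let $\varphi$ be the composition of $\psi$ with the amplification of $h$.
Property (ii) is clear from the construction.
For $x$ as in (iii), the element $\psi(x)$ is nonzero in every summand of $A_j(\cE)$, respectively of $D(\cE)$.
Since $h$ is unital, (iii) follows.
Finally, $\iota\colon\IC\rightarrow F(\cT)$ is a KK-equivalence by Lemma \ref{Lem:attach} (ii),
and its composition with $F(h)$ has the class $\iota_\ast[1_\cD]=0$.
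Hence $F(h)$ is zero in KK, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:Main}]
We first replace $B$ by a residually finite-dimensional algebra.
The suspension $SB$ is quasidiagonal \cite{Vo}.
So there is a separable subalgebra $R\subset\prod_i\IM_{d_i}$ containing $J_0:=\bigoplus_i\IM_{d_i}$
with $R/J_0\cong SB$. Put
\[E_0:=\{f\in C_0((0,1],R): f(1)\in J_0\}.\]
This algebra is residually finite-dimensional, and it fits into an extension
\[0\rightarrow C_0((0,1],J_0)\rightarrow E_0\rightarrow S^2B\rightarrow0\]
with contractible ideal. Hence $E_0$ is nuclear and KK-equivalent to $B$.

Let $E$ be the unitization of $E_0$.
Choose projections $p_n\in\IM_{l_n}(E)$, $n\geq2$, whose classes, together with that of the unit, generate $\K_0(E)$.
Put $E_1:=E$ and $V_1:=\IC$, and for $n\geq2$ put
\[E_n:=\IM_{1+l_2+\cdots+l_n}(E),\qquad V_n:=V_{n-1}\oplus\mathrm{span}\{p_n,1-p_n\}\subset E_n,\]
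where the sum is block diagonal.
Let $\cB_n:=\cB(E_n,V_n)$ be the diagram of Lemma \ref{Lem:interval}, and put $e:=1_{\cB_1}$.
The corner embeddings $\cB_n\rightarrow\cB_{n+1}$ induce KK-equivalences on $F$.

\vspace{5pt}
\noindent\emph{The inductive system.}
We construct good diagrams $\cD_n$,
each obtained from $\cB_n$ by a finite sequence of attachments and matrix amplifications.
By \emph{canonical maps} we mean compositions of the maps $\iota$, of corner embeddings,
and of the maps induced by $\cB_n\rightarrow\cB_{n+1}$.
Let $\eta_n\colon E_0\rightarrow F(\cD_n)$ be the inclusion of $E_0$ in $F(\cB_1)$ as constant functions,
followed by the canonical map.
We require the following conditions.
\begin{enumerate}[(a)]
\item The map $\eta_{n\ast}$ is bijective on $\K_1$ and injective on $\K_0$, and
\[\K_0(F(\cD_n))=\eta_{n\ast}(\K_0(E_0))\oplus\IZ[g_n]\]
for a projection $g_n\in D(\cD_n)$ whose class has infinite order.
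\item In $\K_0(F(\cD_n))$, the classes of $e$ and of $1_{\cD_n}$ are zero.
\end{enumerate}
By Lemma \ref{Lem:attach} (iii), we can start with $\cD_1:=\cB_1[N_\ast,e]$ and $g_1:=q_1$.

Suppose that $\cD_1,\ldots,\cD_n$ and injective connecting morphisms between them have been constructed,
and that a dense sequence has been fixed in each $A_j(\cD_i)$.
By (G3), we can choose a matched pair $(\rho_0^n,\rho_1^n)$ for $\cD_n$ with $\|\rho_j^n(x)\|\geq\|x\|/2$
whenever $x$ is the image of one of the first $n$ terms of the sequence in $A_j(\cD_i)$, $i\leq n$.
Lemma \ref{Lem:mix} gives a diagram $\cD_n'=\cD_n[N_{m_n}]$ and a morphism $\varphi_n\colon\cD_n\rightarrow\IM_{k_n}(\cD_n')$.
Define
\[\theta_n:=\iota\oplus\varphi_n^{\oplus n}\oplus0\colon\ \cD_n\longrightarrow\cM_n:=\IM_{2(1+nk_n)}(\cD_n').\]
The diagram $\cM_n$ is obtained from $\cB_n$ by a finite sequence of operations.
Apply the same operations to $\cB_{n+1}$, attaching along the images of the same projections $r_v$, and call the result $\cM_n^+$.
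By functoriality, the canonical map $\cM_n\rightarrow\cM_n^+$ is injective and induces a KK-equivalence on $F$.
Put
\[\cD_{n+1}:=\cM_n^+[N_\ast,g_n],\]
where $g_n$ is transported by the canonical map, and let $g_{n+1}$ be the projection $q_1$ of this last attachment.
The connecting morphism $\cD_n\rightarrow\cD_{n+1}$ is $\theta_n$ followed by the canonical map.

Lemma \ref{Lem:attach} shows that $\cD_{n+1}$ is good and satisfies (a),
and that the canonical map sends $[g_n]$ to zero.
The class of $1_{\cD_{n+1}}$ is an integral combination of $[1_{\cB_{n+1}}]$
and of the sums $\sum_v[q_v]$ coming from the attachments.
The former is a multiple of $[e]=0$, and the latter vanish by Lemma \ref{Lem:attach} (ii) and (iii).
So (b) holds, and the induction is complete.

Let $X$ stand for any of the symbols $D$, $A_0$, $A_1$, $F$, and put
\[X_\infty:=\varinjlim X(\cD_n)=\varinjlim X(\cM_n).\]
These algebras are separable and nuclear.
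From now on, we regard $X(\cD_n)$ and $X(\cM_n)$ as subalgebras of $X_\infty$ via the connecting morphisms,
and $X(\cD_n')$ as the upper left corner of $X(\cM_n)$.

\vspace{5pt}
\noindent\emph{Simplicity and comparison.}
By the choice of the matched pairs, each nonzero $x\in A_j(\cD_i)$ satisfies $\rho_j^n(x)\neq0$ for all large $n$.
By Lemma \ref{Lem:mix} (iii), for $X=D,A_0,A_1$,
each nonzero element of $X(\cD_i)$ is thus full in $X(\cM_n)$ for all large $n$.
Hence these three limits are simple.
By (G2), a nonzero ideal of $F_\infty$ intersects $D_\infty$, so it contains all the $1_{\cD_n}$.
Hence $F_\infty$ is simple too.

We claim that, for each $X$ and each nonzero positive $a\in X_\infty$,
\begin{equation}\label{eq:small}
1_{\cD_n'}\precsim a\quad\text{in $X_\infty$ for all large $n$}.
\end{equation}
Choose $i$ and a nonzero positive $y\in X(\cD_i)$ with $y\precsim a$. Put $u:=1_{\cD_1}$.
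By simplicity, after increasing $i$ we have $u\precsim y^{\oplus c}$ over $X(\cD_i)$ for some $c\in\IN$.
If $n\geq\max\{i,c\}$ and $\rho_0^n(u)\neq0$, then Lemma \ref{Lem:mix} (iii) gives
\[1_{\cD_n'}\precsim\varphi_n(u)\precsim\varphi_n(y)^{\oplus c}\precsim\theta_n(y)\precsim a.\]
This proves \eqref{eq:small}.

In $F(\cD_n')$, the projection $q_1$ of the last attachment dominates $m_n$ orthogonal copies of $q_3$,
and $q_3$ dominates a copy of $q_1$.
So $1_{\cD_n'}$ is infinite in $F_\infty$.
By \eqref{eq:small}, every nonzero hereditary subalgebra of $F_\infty$ contains an infinite projection.
Thus $F_\infty$ is a Kirchberg algebra.

\vspace{5pt}
\noindent\emph{The KK-class.}
By Lemma \ref{Lem:mix} (i), the connecting map $F(\cD_n)\rightarrow F(\cD_{n+1})$ has the same KK-class as the canonical map.
The latter carries $\eta_n$ to $\eta_{n+1}$ and kills $[g_n]$.
By (a), the map
\[\eta\colon E_0\xrightarrow{\eta_1}F(\cD_1)\subset F_\infty\]
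is therefore an isomorphism on K-theory.

As we do not assume the UCT, a further argument is needed to see that $\eta$ is a KK-equivalence.
Fix a separable \Cs-algebra $C$ with $\K_\ast(C)=0$.
The functor $\KK^\ast(\,\cdot\,,C)$ vanishes on algebras satisfying the UCT.
By Lemma \ref{Lem:attach} (i), it sends every map $F(\iota)$ above to an isomorphism.
The same holds for the inclusion $E_0\subset E$, whose quotient is $\IC$.
Hence it sends $\eta_1$ and all the connecting maps to isomorphisms.
By the Milnor sequence for inductive limits of nuclear algebras (\cite{Bl}, Section 21.5),
it sends $\eta$ to an isomorphism.
Thus $\KK^\ast(C_\eta,C)=0$, where $C_\eta$ is the mapping cone of $\eta$.
Since $\K_\ast(C_\eta)=0$, we may take $C=C_\eta$.
It follows that $C_\eta$ is KK-equivalent to $0$, that is, $\eta$ is a KK-equivalence.

Fix a KK-equivalence from $B$ to $F_\infty$, and let $\xi\in\K_0(F_\infty)$ be the image of $[1_B]$.
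The constant functions $p_n$ belong to $D(\cB_n)$.
By (b), their canonical images generate $\K_0(F_\infty)$.
So $\xi=[p']-[p'']$ for some projections $p',p''\in\IM_l(D(\cD_n))$.
Since $[1_{\cD_n}]=0$, the class $\xi$ is represented by the nonzero projection
$p'\oplus(1_{\cD_n}^{\oplus l}-p'')\oplus1_{\cD_n}$.
The zero summand in $\theta_i$ ensures that $1_{\cD_i}^{\oplus2}\precsim1_{\cD_{i+1}}$ over $D(\cD_{i+1})$ for every $i$.
Hence $\xi$ is represented by a nonzero projection $p$ in some $D(\cD_i)$.

By the Kirchberg--Phillips theorem \cite{Kir}, \cite{Phi}, two unital Kirchberg algebras are isomorphic
if there is a KK-equivalence between them preserving the class of the unit.
Thus $B\cong pF_\infty p$. Define
\[D:=pD_\infty p,\qquad A_j:=p(A_j)_\infty p\quad(j=0,1).\]
These are unital simple separable nuclear \Cs-algebras.
For all large $n$, the projection $p$ is full in $D(\cM_n)$. So \eqref{eq:corner} gives
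\[A_0\ast_DA_1=\varinjlim F(p\cM_np)=\varinjlim pF(\cM_n)p=pF_\infty p\cong B.\]

\vspace{5pt}
\noindent\emph{The structure of $D$, $A_0$ and $A_1$.}
Let $X$ be one of these three symbols.
For $x\in pX(\cD_n)p$, we have an orthogonal decomposition
\[x=\iota(x)+\varphi_n(x)^{\oplus n}\quad\text{in }pX(\cM_n)p.\]
The projection $P_n:=\varphi_n(p)^{\oplus n}$ commutes with all such $x$,
and the elements $P_nxP_n$ form a finite-dimensional algebra with unit $P_n$.
Moreover $p-P_n=\iota(p)\leq1_{\cD_n'}$.
By \eqref{eq:small}, the algebra $pX_\infty p$ is tracially AF.
In particular it is stably finite and has a tracial state.

For large $n$, Lemma \ref{Lem:mix} (iii) gives $\iota(p)\precsim\varphi_n(p)$.
Hence every tracial state $\tau$ on $pX_\infty p$ satisfies $\tau(\iota(p))\leq1/n$.
By Lemma \ref{Lem:mix} (ii), the restriction of $\tau$ to $pX(\cD_n)p$ is then within distance $1/n$
of a subspace of the dual which does not depend on $\tau$ and has dimension at most $d$.
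Here $d=1$ for $X=A_j$ and $d=2$ for $X=D$.
So, given tracial states $\tau_0,\ldots,\tau_d$, there is a unit vector $(z_0,\ldots,z_d)\in\IC^{d+1}$
such that $\sum_iz_i\tau_i$ has norm at most $(d+1)/n$ on $pX(\cD_n)p$.
Letting $n\rightarrow\infty$, we see that $\tau_0,\ldots,\tau_d$ are linearly dependent.
Thus each $A_j$ has a unique tracial state, and $D$ has at most two extremal tracial states.
It has exactly two by Remark (1) in the introduction.

It remains to show that $A_j$ is AF.
We use the following consequence of Lin's classification theorem.
\begin{quote}
$(\ast)$ A unital simple separable nuclear tracially AF algebra which satisfies the UCT,
and has trivial $\K_1$ and torsion-free $\K_0$, is AF.
\end{quote}
Indeed, its $\K_0$-group is simple, weakly unperforated and has the Riesz property \cite{Linbook}.
Being torsion-free, it is a dimension group \cite{EHS}.
So the algebra has the same ordered K-theory with unit as some unital simple AF-algebra,
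and the two are isomorphic by \cite{Lin}.

Now $A_j(\cD_n)$ is Morita equivalent to the direct sum of $A_j(\cB_n)$ and a finite-dimensional algebra.
By Lemma \ref{Lem:interval}, it satisfies the UCT, and it has trivial $\K_1$ and torsion-free $\K_0$.
These properties pass to the inductive limit and to its full corner $A_j$.
Hence $A_j$ is AF by $(\ast)$.
\end{proof}

\begin{Rem}
(1): The proof also shows that the map $\K_0(D)\rightarrow\K_0(B)$ is surjective.
The whole sequence $(p_n)_n$ is needed only for this and for Theorem \ref{Thmint:AF}.
For Theorem \ref{Thmint:Main} alone, finitely many projections suffice.

\vspace{5pt}
\noindent
(2): A non-unital Kirchberg algebra is the stabilization of a unital one,
and full amalgamated free products commute with stabilization.
Hence it is a full amalgamated free product of two stable simple AF-algebras
over a stable simple nuclear stably finite subalgebra.
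\end{Rem}

\begin{proof}[Proof of Theorem \ref{Thmint:AF}]
The implication (2) $\Rightarrow$ (1) is trivial.

Assume (3), and keep the construction in the proof of Theorem \ref{Thmint:Main}.
We show that $D$ is AF.
The algebra $D(\cD_n)$ is Morita equivalent to the direct sum of $D(\cB_n)$ and a finite-dimensional algebra.
Consider the extension
\[0\rightarrow C_0((0,1),E_n)\rightarrow D(\cB_n)\rightarrow V_n\oplus V_n\rightarrow0.\]
Since $E$ is KK-equivalent to $B\oplus\IC$, the algebra $D(\cB_n)$ satisfies the UCT.
We also obtain the exact sequence
\[0\rightarrow\K_1(E)\rightarrow\K_0(D(\cB_n))\rightarrow\K_0(V_n)^2\rightarrow\K_0(E)\rightarrow\K_1(D(\cB_n))\rightarrow0.\]
As $\K_1(E)\cong\K_1(B)$ is torsion-free, so is $\K_0(D(\cB_n))$.
The group $\K_1(D(\cB_n))$ is the quotient of $\K_0(E)$ by the subgroup generated by $[1],[p_2],\ldots,[p_n]$.
The maps $\varphi_n$ factor through finite-dimensional algebras,
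so the connecting maps act on these $\K_1$-groups as the natural quotient maps.
Hence $\K_1(D_\infty)=0$.
By $(\ast)$, the algebra $D$ is AF. This proves (2).

Assume (1).
Write $D$ as the closure of an increasing union of finite-dimensional unital subalgebras $D_n$,
and put $G_n:=A_0\ast_{D_n}A_1$.
Then $B$ is the inductive limit of the $G_n$, and the maps $G_n\rightarrow B$ are surjective.
There are conditional expectations $A_j\rightarrow D_n$.
Therefore, by \cite{Th} or \cite{FG}, the Mayer--Vietoris six-term sequences
relating $D_n$, $A_0\oplus A_1$ and $G_n$ are exact in both variables of KK.
It follows that $\K_1(G_n)$ embeds in $\K_0(D_n)$.
Hence $\K_1(B)=\varinjlim\K_1(G_n)$ is torsion-free.

It also follows that $\KK^\ast(G_n,C)=0$ for every separable $C$ with $\K_\ast(C)=0$.
Since $B$ is nuclear, the surjections $G_n\rightarrow B$ have completely positive contractive sections
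by the Choi--Effros theorem.
So the inductive system is admissible in the sense of \cite{MN}, Section 2.4, and the Milnor sequence applies to it.
We conclude that $\KK^\ast(B,C)=0$ for all such $C$.
This condition is equivalent to the UCT for $B$ (\cite{Bl}, Theorem 23.10.5). This proves (3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} P.~Ara, K.~R.~Goodearl, \emph{\Cs-algebras of separated graphs.} J. Funct. Anal. {\bf 261} (2011), 2540--2568.
\bibitem{Bl78} B.~Blackadar, \emph{Weak expectations and nuclear \Cs-algebras.} Indiana Univ. Math. J. {\bf 27} (1978), 1021--1026.
\bibitem{Bl} B.~Blackadar, \emph{K-theory for operator algebras.} Second edition, Cambridge University Press, 1998.
\bibitem{BO} N.~P.~Brown, N.~Ozawa, \emph{\Cs-algebras and finite-dimensional approximations.} Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., 2008.
\bibitem{Da00} M.~Dadarlat, \emph{Nonnuclear subalgebras of AF algebras.} Amer. J. Math. {\bf 122} (2000), 581--597.
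\bibitem{Da03} M.~Dadarlat, \emph{Some remarks on the universal coefficient theorem in KK-theory.} Math. Scand. {\bf 93} (2003), 73--90.
\bibitem{EHS} E.~G.~Effros, D.~E.~Handelman, C.-L.~Shen, \emph{Dimension groups and their affine representations.} Amer. J. Math. {\bf 102} (1980), 385--407.
\bibitem{FG} P.~Fima, E.~Germain, \emph{The KK-theory of amalgamated free products.} Adv. Math. {\bf 369} (2020), 107174.
\bibitem{Go} K.~R.~Goodearl, \emph{Notes on a class of simple \Cs-algebras with real rank zero.} Publ. Mat. {\bf 36} (1992), 637--654.
\bibitem{Kir} E.~Kirchberg, \emph{The classification of purely infinite \Cs-algebras using Kasparov's theory.} Preprint, 1994.
\bibitem{Linbook} H.~Lin, \emph{An introduction to the classification of amenable \Cs-algebras.} World Scientific, 2001.
\bibitem{Lin} H.~Lin, \emph{Classification of simple \Cs-algebras of tracial topological rank zero.} Duke Math. J. {\bf 125} (2004), 91--119.
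\bibitem{MN} R.~Meyer, R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories.} Topology {\bf 45} (2006), 209--259.
\bibitem{Phi} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple \Cs-algebras.} Doc. Math. {\bf 5} (2000), 49--114.
\bibitem{Pi} M.~V.~Pimsner, \emph{A class of \Cs-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\IZ$.} Fields Inst. Commun. {\bf 12} (1997), 189--212.
\bibitem{Rae} I.~Raeburn, \emph{Graph algebras.} CBMS Regional Conf. Ser. in Math. {\bf 103}, Amer. Math. Soc., 2005.
\bibitem{Suz} Y.~Suzuki, \emph{Free groups amenably act on unital simple AF-algebras.} Preprint, arXiv:2610.01460.
\bibitem{Th} K.~Thomsen, \emph{On the KK-theory and the E-theory of amalgamated free products of \Cs-algebras.} J. Funct. Anal. {\bf 201} (2003), 30--56.
\bibitem{Vo} D.~Voiculescu, \emph{A note on quasi-diagonal \Cs-algebras and homotopy.} Duke Math. J. {\bf 62} (1991), 267--271.
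\end{thebibliography}
\end{document}
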